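\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bft}{\mathbf t}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfU}{\mathbf U}
\newcommand{\vep}{\varepsilon}
\newcommand{\nto}{n\to\infty}
\newcommand{\stp}{\stackrel{\P}{\rightarrow}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Xp}{X^{(p)}}
\newcommand{\Yp}{Y^{(p)}}
\newcommand{\Tn}{T_{n,\beta}}
\newcommand{\Rn}{R_{n,\beta}}
\allowdisplaybreaks

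\begin{document}
\title[Distance covariance for random fields via exchangeability]
{Distance covariance for random fields:\\ a short proof via exchangeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsui, Mikosch, Roozegar and Tafakori proved that the sample distance
covariance and correlation of two independent random fields, observed at
random locations, tend to zero conditionally on these locations. We give a
short proof which needs neither an approximation of the statistics nor limit
theory for $V$-statistics. It rests on the exchangeability of the centered
distance matrices. It also yields the rate $1/n$ and shows that the distance
correlation tends to zero without moment conditions. The companion theorems
for lattice and grouped observations follow from the same identity, with no
growth condition on the lattice.

\smallskip\noindent
Keywords: Distance covariance, random field, exchangeability, independence test
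\end{abstract}
\subjclass{Primary 62E20; Secondary 62G20, 60F05, 60G09}
\maketitle

\section{Introduction to the model}
\subsection{Distance covariance and literature review}
Distance covariance measures the dependence between two random vectors by a
weighted $L^2$-distance between their joint characteristic function and the
product of the marginal ones; see Feuerverger \cite{F} and Sz\'ekely et al.\
\cite{SRB}. The weight comes from the classical formula
\begin{equation}\label{eq:cos}
|\bfx|^\beta=c_{m,\beta}\int_{\R^m}\big(1-\cos(\bfs^\top\bfx)\big)\,
|\bfs|^{-(m+\beta)}\,d\bfs\,,\qquad \bfx\in\R^m,\quad\beta\in(0,2)\,,
\end{equation}
where $c_{m,\beta}>0$. Lyons \cite{L} and Janson \cite{J} developed the theory
in metric and Hilbert spaces. Discretely observed stochastic processes were
treated in \cite{MMS,DMMST}, and random fields by Matsui et al.\ \cite{MMRT},
whose setting we adopt.

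Fix $\beta\in(0,2)$ and a bounded Borel set $B\subset\R^d$ whose Lebesgue
measure is normalized to one. Let $X,Y$ be measurable random fields on $B$ with
square-integrable paths, and let $(X_k,Y_k)$, $k\ge1$, be iid copies of
$(X,Y)$. With $\|\cdot\|_2$ the norm of $L^2(B)$, put
$a_{kl}=\|X_k-X_l\|_2^\beta$ and $c_{kl}=\|Y_k-Y_l\|_2^\beta$. For $n\ge2$ the
{\em sample distance covariance} and {\em correlation} are
\begin{align*}
\Tn(X,Y)&=\frac1{n^2}\sum_{k,l=1}^n a_{kl}c_{kl}
+\frac1{n^4}\sum_{k,l=1}^n a_{kl}\sum_{k,l=1}^n c_{kl}
-\frac2{n^3}\sum_{k,l,m=1}^n a_{kl}c_{km}\,,\\
\Rn(X,Y)&=\frac{\Tn(X,Y)}{\sqrt{\Tn(X,X)\,\Tn(Y,Y)}}\,.
\end{align*}
As in \cite{SRB}, $\Rn=0$ if the denominator vanishes. We call a field
{\em degenerate} if it is a.s.\ constant as an element of $L^2(B)$.

Write $\langle F,G\rangle=\sum_{k,l}F_{kl}G_{kl}$ and
$|F|=\langle F,F\rangle^{1/2}$ for $n\times n$ matrices, and let
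$H=I-n^{-1}\1\1^\top$ be the centering matrix. Expanding the products gives the
well-known form
\begin{equation}\label{eq:matrix}
\Tn(X,Y)=n^{-2}\langle A,C\rangle\,,\qquad
A=-H(a_{kl})H\,,\quad C=-H(c_{kl})H\,.
\end{equation}

\subsection{Distance covariance for random fields on a lattice}\label{sub:lat}
Let $B=[0,1]^d$ and $p=q^d$ for an integer $q=q_n\to\infty$. For
$\bfi\in\{1,\ldots,q\}^d$ consider the cell
$\Delta_\bfi=((\bfi-\1)/q,\bfi/q]$. A field $Z$ is replaced by the step function
$Z^{(p)}=\sum_\bfi Z(\bfi/q)\1_{\Delta_\bfi}$, and the statistics above are
computed from the sample $(\Xp_k,\Yp_k)$, $k\le n$.

\subsection{Distance covariance for random fields at random locations}
\label{sub:ran}
Let $(\bfU_i)$ be iid uniform on $B$, and let $(N_p)$ be counting variables,
independent of $(\bfU_i)$, with $N_p\to\infty$ a.s.\ as $p=p_n\to\infty$. The
fields are observed at the points of $N^{(p)}=\sum_{i\le N_p}\vep_{\bfU_i}$,
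and the family $(N^{(p)})_{p>0}$ is independent of the sample. Now
$\Tn(\Xp,\Yp)$ and $\Rn(\Xp,\Yp)$ are computed from the distances
\begin{equation}\label{eq:dist}
\|\Xp_k-\Xp_l\|_2=\Big(\frac1{N_p}\sum_{i=1}^{N_p}
(X_k-X_l)^2(\bfU_i)\Big)^{1/2}
\end{equation}
and their analogs for $Y$. These are zero if $N_p=0$.

The main result for this scheme, \cite[Theorem 2.6]{MMRT}, says that for
independent $X,Y$ both statistics tend to zero in probability, conditionally on
the locations. It is proved there by comparing each of the three sums in
$\Tn(\Xp,\Yp)$, and again in $\Tn(\Xp,\Xp)$, with its counterpart for the
complete paths. This takes several moment cases and is followed by the strong
law for $V$-statistics.

We avoid the comparison. The numerator is non-negative and its mean is
explicit, so Markov's inequality applies. For the denominator, exchangeability
forces a fixed off-diagonal entry of $A$ to be at most of the order $|A|/n$.
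A signed sum of four such entries has a limit which is not identically zero,
and hence $|A|/n$ cannot be small.

Most ingredients are known. The positivity is due to Schoenberg \cite{S}; we
use it in the matrix form found in Lyons \cite{L}. The mean of the sample
distance covariance appears for $\beta=1$ in Sz\'ekely and Rizzo \cite{SR}, and
our Lemma~\ref{lem:mean} is the calculation behind the permutation mean of the
RV coefficient in Kazi-Aoual et al.\ \cite{K}. The signed sum of four distances
occurs in \cite{F,L,J}, and the positivity of the population distance variance
is shown in \cite{L,J}. For the lattice we use the representation of distance
covariance as the squared norm of a cross-covariance operator \cite{L,SSGF};
its combination with the central limit theorem in Hilbert space is used, for
example, in \cite{DFG}. Our contribution is the lower bound for the denominator
by exchangeability, and the observation that the exact mean makes the
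approximation estimates of \cite{MMRT} unnecessary for these theorems.

\subsection{Organization of the paper}
Section~\ref{sec:ran} contains the main theorem. Its proof is completed in
Section~\ref{sec:proof1} and uses nothing from the other sections.
Sections~\ref{sec:lat} and~\ref{sec:group} give the two companion results,
Theorems~3.6 and~4.2 of \cite{MMRT}, under weaker conditions. They rest on one
proposition, proved in Section~\ref{sec:proof2}. The bootstrap is not
considered.

\section{Random field at random locations}\label{sec:ran}
\subsection{Technical conditions}
We work in the setting of Section~\ref{sub:ran} and write $\P_N,\E_N$ for
probability and expectation with the path of $(N^{(p)})_{p>0}$ held fixed. The
statistics at stage $n$ depend on this path only through $N^{(p)}$, $p=p_n$, so
for them $\P_N=\P(\,\cdot\mid N^{(p)})$. A field $Z$ satisfies
{\bf Condition (M)} if
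\[
\int_B\E[Z^2(\bfu)]\,d\bfu<\infty\qquad\text{or}\qquad
\E\Big[\sup_{\bfu\in B}|Z(\bfu)|^\beta\Big]<\infty\,.
\]
Each of the conditions (1a), (1b) in \cite[Proposition 2.1]{MMRT} implies (M)
for both fields. The further conditions (2a), (2b) imposed there for the
distance correlation will not be needed.

\begin{proposition}\label{prop:ran}
The following statements hold for a.e.\ path of $(N^{(p)})_{p>0}$.
\begin{enumerate}
\item[\rm 1.] $\Tn(\Xp,\Yp)\ge0$. If $X,Y$ are independent and satisfy
{\rm (M)}, then there is a finite $c$, depending on the path, such that
\[
\E_N\big[\Tn(\Xp,\Yp)\big]\le c/n\,,\qquad n\ge2\,.
\]
\item[\rm 2.] If $X$ is degenerate, then $\Tn(\Xp,\Xp)=0$ $\P_N$-a.s. Otherwise
\[
\lim_{\vep\downarrow0}\limsup_{\nto}\P_N\big(\Tn(\Xp,\Xp)\le\vep\big)=0\,.
\]
\end{enumerate}
\end{proposition}
The proof is in Section~\ref{sec:proof1}.

\subsection{An example}
\begin{example}
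A symmetric $\alpha$-stable L\'evy sheet on $[0,1]^d$, $\alpha\in(0,2)$,
satisfies (M) for $\beta<\alpha$; cf.\ \cite[Examples 2.4 and 2.5]{MMRT}.
Condition (2b) of \cite{MMRT} requires $\beta<\alpha/2$. Thus the choice
$\alpha=1.8$, $\beta=1$ in the simulations of that paper lies outside its
theorem on the distance correlation, but is covered by the next one.
\end{example}

\subsection{Main result}
The following theorem contains \cite[Theorem 2.6]{MMRT}.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,2)$, and let $X,Y$ be independent and satisfy {\rm (M)}. Then,
for a.e.\ path of $(N^{(p)})_{p>0}$ and all $\vep>0$, as $\nto$ and
$p=p_n\to\infty$,
\begin{enumerate}
\item[\rm 1.] $\P\big(|\Tn(\Xp,\Yp)|>\vep\mid N^{(p)}\big)\to0$,
\item[\rm 2.] $\P\big(|\Rn(\Xp,\Yp)|>\vep\mid N^{(p)}\big)\to0$.
\end{enumerate}
In fact, $n\,\Tn(\Xp,\Yp)$ and $n\,\Rn(\Xp,\Yp)$ are bounded in
$\P_N$-probability.
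\end{theorem}

\begin{proof}
{\bf 1.} Proposition~\ref{prop:ran} and Markov's inequality give
$\P_N(n\,|\Tn(\Xp,\Yp)|>K)\le c/K$ for $K>0$.

{\bf 2.} If one of the fields is degenerate, then $\Rn(\Xp,\Yp)=0$ a.s.
Otherwise we use the bound
\[
\P_N\big(n\,|\Rn(\Xp,\Yp)|>K\big)\le
\P_N\big(\Tn(\Xp,\Xp)\le\vep\big)+\P_N\big(\Tn(\Yp,\Yp)\le\vep\big)
+\frac c{K\vep}\,.
\]
Let $\nto$, then $K\to\infty$, then $\vep\downarrow0$, and apply part 2 of the
proposition to $X$ and to $Y$.
\end{proof}

If no rate is wanted, the distance correlation needs no moments at all. This
supplement is proved at the end of Section~\ref{sec:proof1}.

\begin{proposition}\label{prop:nomom}
If $X,Y$ are independent, then $\E_N[|\Rn(\Xp,\Yp)|]\to0$ for a.e.\ path of
$(N^{(p)})_{p>0}$, whether or not {\rm (M)} holds.
\end{proposition}

\section{Random field at a lattice}\label{sec:lat}
\subsection{Technical conditions}
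Let $B=[0,1]^d$. We assume that each of $X,Y$ satisfies one of two conditions
on a field $Z$.
\begin{enumerate}
\item[\bf (A)] $Z$ has finite second moments and is continuous in mean square
on $B$.
\item[\bf (B)] $Z$ is stochastically continuous on $B$ and
$\E[\sup_{\bft\in(0,1]^d}|Z(\bft)|^\beta]<\infty$.
\end{enumerate}
Every part of Theorems 3.6 and 4.2 in \cite{MMRT} assumes at least their
condition (A1) for centered fields, which implies (A), or their condition (B1)
for stochastically continuous fields, which is (B).

One description covers both this section and the next. For each $n$, partition
$(0,1]^d$ into finitely many deterministic cells of diameter at most
$\delta_n$. Each cell contains finitely many observation points, which may be
random but are independent of the sample. On a cell, let $Z^{(p)}$ be the
average of $Z$ over these points, or zero if there are none. Let $\pi_n$ be the
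maximum over the cells of the probability of having no point.

\begin{proposition}\label{prop:lat}
Let $X,Y$ be independent, each satisfying {\rm (A)} or {\rm (B)}, and assume
$\delta_n\to0$, $\pi_n\to0$.
\begin{enumerate}
\item[\rm 1.] There are $\lambda_i\ge0$ with
$\sum_i\lambda_i=\E[\|X_1-X_2\|_2^\beta]\,\E[\|Y_1-Y_2\|_2^\beta]<\infty$ such
that, for iid standard normal $(G_i)$,
\begin{equation}\label{eq:limit}
n\,\Tn(\Xp,\Yp)\std Q:=\sum_{i=1}^\infty\lambda_iG_i^2\,.
\end{equation}
\item[\rm 2.] If $X$ is degenerate, then $\Tn(\Xp,\Xp)=0$ a.s. Otherwise
$\Tn(\Xp,\Xp)\stp\tau_X$ for a constant $\tau_X\in(0,\infty)$.
\end{enumerate}
\end{proposition}
The proof is in Section~\ref{sec:proof2}. Since $(\lambda_i)$ is summable, $Q$
has the form $\sum_i\lambda_i(G_i^2-1)+{\rm const}$ used in \cite{MMRT}.

\subsection{Main result in the lattice case}
\begin{theorem}\label{thm:lat}
Let $\beta\in(0,2)$, and let $X,Y$ be independent, each satisfying {\rm (A)} or
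{\rm (B)}. For the scheme of Section~\ref{sub:lat} and any $p=p_n\to\infty$,
\begin{enumerate}
\item[\rm 1.] $\Tn(\Xp,\Yp)\stp0$ and $\Rn(\Xp,\Yp)\stp0$;
\item[\rm 2.] the convergence \eqref{eq:limit} holds;
\item[\rm 3.] $n\,\Rn(\Xp,\Yp)\std Q/\sqrt{\tau_X\tau_Y}$ if neither field is
degenerate, and $\Rn(\Xp,\Yp)=0$ a.s.\ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\delta_n=\sqrt d/q\to0$ and $\pi_n=0$. Parts 2 and 3 follow from
Proposition~\ref{prop:lat} and Slutsky's lemma, and they imply part 1.
\end{proof}

\section{Random field at random locations grouped in lattice cells}
\label{sec:group}
Now take $p=p_n$ iid uniform points in $[0,1]^d$, independent of the sample, and
$\tilde p$ cells of equal volume whose diameters tend to zero. We form
$Z^{(p)}$ by averaging within the cells, as above. In \cite{MMRT} the choice is
$\tilde p=[p/\log p]$.

\begin{theorem}\label{thm:group}
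If $\tilde p/p\to0$, then Theorem~\ref{thm:lat} holds for this scheme as well.
\end{theorem}

\begin{proof}
We have $\pi_n=(1-1/\tilde p)^p\le {\rm e}^{-p/\tilde p}\to0$, so
Proposition~\ref{prop:lat} applies again.
\end{proof}

\section{Proof of Proposition~\ref{prop:ran}}\label{sec:proof1}
Call a random $n\times n$ matrix {\em exchangeable} if its distribution is
unchanged when the same permutation is applied to its rows and columns.

\begin{lemma}\label{lem:mean}
Let $F,G$ be independent exchangeable $n\times n$ matrices with integrable
entries and zero row sums. Then
$\E\langle F,G\rangle=\E[\tr F]\,\E[\tr G]/(n-1)$.
\end{lemma}

\begin{proof}
The matrix $\E F$ is constant on the diagonal, is constant off the diagonal, and
has zero row sums. Therefore $\E F=\E[\tr F]\,H/(n-1)$, and likewise for $G$.
Finally, $\E\langle F,G\rangle=\langle\E F,\E G\rangle$ and
$\langle H,H\rangle=n-1$.
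\end{proof}

In this section $a_{kl},c_{kl}$ and the matrices $A,C$ of \eqref{eq:matrix} are
formed from the distances \eqref{eq:dist}; their dependence on $n$ is
suppressed. Under $\P_N$ both matrices are exchangeable, and their row sums are
zero.

\subsection{The numerator}
We have $a_{kl}=|\bfx_k-\bfx_l|^\beta$ for the vectors
$\bfx_k=N_p^{-1/2}(X_k(\bfU_i))_{i\le N_p}$. If $\sum_kv_k=0$, then
\eqref{eq:cos} with $m=N_p$ gives
\[
-\sum_{k,l}v_kv_la_{kl}=c_{m,\beta}\int_{\R^m}
\Big|\sum_kv_k{\rm e}^{i\bfs^\top\bfx_k}\Big|^2|\bfs|^{-(m+\beta)}\,d\bfs\ge0\,.
\]
(For $N_p=0$ the left-hand side is zero.) So $A$ and $C$ are positive
semidefinite, and $\Tn(\Xp,\Yp)=n^{-2}\tr(AC)\ge0$.

Let $X,Y$ be independent and satisfy (M). Under the first alternative in (M),
the function $v(\bfu)=\E[(X_1-X_2)^2(\bfu)]$ is integrable. As in \cite{MMRT},
Jensen's inequality and the strong law of large numbers give, for a.e.\ path,
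\[
\E_N[a_{12}]\le\Big(\frac1{N_p}\sum_{i=1}^{N_p}v(\bfU_i)\Big)^{\beta/2}
\to\Big(\int_Bv(\bfu)\,d\bfu\Big)^{\beta/2}<\infty\,.
\]
Under the second, $\E_N[a_{12}]\le4\,\E[\sup_B|X|^\beta]$. Hence $\E_N[a_{12}]$
is bounded in $n$, and so is $\E_N[c_{12}]$. Since $\tr A=n^{-1}\sum_{k,l}a_{kl}$
has mean $(n-1)\E_N[a_{12}]$, Lemma~\ref{lem:mean} yields
\[
\E_N\big[\Tn(\Xp,\Yp)\big]=\frac{n-1}{n^2}\,\E_N[a_{12}]\,\E_N[c_{12}]
\le\frac cn\,.
\]
This proves part 1.

\subsection{The denominator}
If $X$ is degenerate, then a.s.\ $X_k(\bfU_i)=X_l(\bfU_i)$ for all $i,k,l$, so
$A=0$. Assume from now on that $X$ is not degenerate. Apply the strong law to
$((X_k-X_l)^2(\bfU_i))_{i\ge1}$ with the fields held fixed. By Fubini's theorem
we obtain, for a.e.\ path of $(N^{(p)})_{p>0}$ and all $k,l$,
\begin{equation}\label{eq:slln}
a_{kl}\to\|X_k-X_l\|_2^\beta\qquad\P_N\text{-a.s.}
\end{equation}
Fix such a path. Let $s_n=n/|A|=\Tn(\Xp,\Xp)^{-1/2}$ if $A\ne0$, and $s_n=0$
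otherwise. The matrix $s_nA$ is exchangeable and the squares of its entries sum
to at most $n^2$. Hence
\begin{equation}\label{eq:entries}
\E_N[(s_nA_{kl})^2]\le\frac{n^2}{n(n-1)}\le2\,,\qquad k\ne l\,.
\end{equation}
The difference of the $k$th and $l$th unit vectors is fixed by $H$. Evaluating
the quadratic form of $A$ at this vector gives
\begin{equation}\label{eq:polar}
A_{kk}+A_{ll}-2A_{kl}=2a_{kl}\,.
\end{equation}
The diagonal entries therefore cancel in the combination
\[
g_n:=a_{12}+a_{34}-a_{13}-a_{24}=A_{13}+A_{24}-A_{12}-A_{34}\,,
\]
and \eqref{eq:entries} shows that $\E_N|s_ng_n|\le4\sqrt2<6$.

By \eqref{eq:slln}, $g_n$ converges a.s.\ to $g(X_1,X_2,X_3,X_4)$, where
\[
g(x_1,x_2,x_3,x_4)=\|x_1-x_2\|_2^\beta+\|x_3-x_4\|_2^\beta
-\|x_1-x_3\|_2^\beta-\|x_2-x_4\|_2^\beta\,.
\]
Choose points $x\ne y$ in the support of the law of $X$ on the separable space
$L^2(B)$, and put $\delta=\|x-y\|_2^\beta$. The function $g$ is continuous and
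$g(x,y,x,y)=2\delta$. Therefore $\theta:=\P(g(X_1,\ldots,X_4)>\delta)>0$.

Fix $r\ge1$. For $n\ge4r$, form the analog of $g_n$ for each of the index blocks
$\{1,\ldots,4\},\ldots,\{4r-3,\ldots,4r\}$, and let $M_n$ be the largest of
these $r$ variables. Their limits are iid, so
$\limsup_n\P_N(M_n\le\delta)\le(1-\theta)^r$. Also $\E_N|s_nM_n|\le6r$. If
$M_n>\delta$ and $\Tn(\Xp,\Xp)\le\vep$, then $A\ne0$ and
$s_nM_n>\delta/\sqrt\vep$. By Markov's inequality,
\[
\limsup_{\nto}\P_N\big(\Tn(\Xp,\Xp)\le\vep\big)\le
(1-\theta)^r+\frac{6r\sqrt\vep}{\delta}\,.
\]
Let $\vep\downarrow0$ and then $r\to\infty$. This proves part 2 and completes
the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Proposition~\ref{prop:nomom}}
We may assume that $X$ is not degenerate. Apply Lemma~\ref{lem:mean} to
$F=A/|A|=s_nA/n$ and $G=C/|C|$, with $0/0=0$. Since
$\langle F,G\rangle=\Rn(\Xp,\Yp)\ge0$ and $0\le\tr G\le\sqrt n$, we get
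\[
\E_N\big[|\Rn(\Xp,\Yp)|\big]\le\frac{\sqrt n}{n-1}\,\E_N[s_nA_{11}]
\le2\,\E_N\big[n^{-1/2}s_nA_{11}\big]\,.
\]
From \eqref{eq:polar} and $A_{22}\ge0$ we have
$0\le s_nA_{11}\le2s_na_{12}+2s_nA_{12}$. The right-hand side is bounded in
$\P_N$-probability by part 2 of Proposition~\ref{prop:ran}, \eqref{eq:slln} and
\eqref{eq:entries}. Thus $n^{-1/2}s_nA_{11}\to0$ in $\P_N$-probability. Its
second moment is at most $1$, by exchangeability and
$\sum_k(s_nA_{kk})^2\le n^2$. So its mean tends to zero.\qed

\section{Proof of Proposition~\ref{prop:lat}}\label{sec:proof2}
We use three classical facts about separable Hilbert spaces.
\begin{itemize}
\item For $\beta\in(0,2)$ there is a map $\phi:L^2(B)\to\ell^2$ with $\phi(0)=0$
and $\|\phi(x)-\phi(y)\|^2=2\|x-y\|_2^\beta$; see Schoenberg \cite{S}.
\item Averages of iid integrable vectors converge a.s.\ to their mean; see
\cite[Chapter 7]{LT}.
\item If $(W_k)$ are iid and centered with $\E\|W_1\|^2<\infty$, then
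$n^{-1/2}\sum_{k\le n}W_k$ converges in distribution to a centered Gaussian
vector with the covariance operator of $W_1$; see \cite[Chapter 10]{LT}.
\end{itemize}

\subsection{Convergence of a single path}
Both (A) and (B) imply $\E\|X\|_2^\beta<\infty$. We claim that also
\begin{equation}\label{eq:approx}
\E\|\Xp-X\|_2^\beta\to0\,.
\end{equation}
Under (A), condition on the observation points, use Jensen's inequality for the
cell averages, and integrate over $B$. This gives
\[
\E\|\Xp-X\|_2^2\le\sup_{|\bfs-\bft|\le\delta_n}\E[(X(\bfs)-X(\bft))^2]
+\pi_n\sup_{\bft\in B}\E[X^2(\bft)]\to0
\]
because $B$ is compact, and \eqref{eq:approx} follows. Under (B), put
$M=1+\sup_{(0,1]^d}|X|$ and $V=X/M$. The field $V$ is stochastically continuous,
so $|V(\bft)|\le1$ a.s.\ for every $\bft\in B$, and $V$ satisfies (A). Hence
$\|\Xp-X\|_2=M\|V^{(p)}-V\|_2\stp0$. This variable is at most $2M$, so dominated
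convergence gives \eqref{eq:approx}.

Put $\xi_k=\phi(X_k)$ and $\xi_k^{(p)}=\phi(\Xp_k)$, and define
$\eta_k,\eta_k^{(p)}$ from $Y$ in the same way. We have shown that
\begin{equation}\label{eq:L2}
\E\|\xi_1\|^2+\E\|\eta_1\|^2<\infty\,,\qquad
\E\|\xi_1^{(p)}-\xi_1\|^2+\E\|\eta_1^{(p)}-\eta_1\|^2\to0\,.
\end{equation}

\subsection{The numerator}
For sequences $u=(u_k)$, $w=(w_k)$ in $\ell^2$ with sample means
$\bar u,\bar w$, consider the bilinear expression
\[
K_n(u,w)=\frac1n\sum_{k=1}^n(u_k-\bar u)\otimes(w_k-\bar w)
\in\ell^2\otimes\ell^2\,.
\]
Then $\|K_n(u,w)\|^2=n^{-2}\langle F,G\rangle$, where $F,G$ are the Gram matrices
of $(u_k-\bar u)$ and $(w_k-\bar w)$. As
$F=-H(\tfrac12\|u_k-u_l\|^2)H$, formula \eqref{eq:matrix} reads
\[
\Tn(\Xp,\Yp)=\|K_n(\xi^{(p)},\eta^{(p)})\|^2\,.
\]
If $u,w$ are independent iid sequences, then
$\E[\tr F]\le(n-1)\E\|u_1\|^2$, and Lemma~\ref{lem:mean} gives
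$n\,\E\|K_n(u,w)\|^2\le\E\|u_1\|^2\,\E\|w_1\|^2$. If they are independent iid
sequences only given the observation points, we use this bound conditionally.
The Jensen and Cauchy--Schwarz inequalities then yield
\[
\sqrt n\,\E\|K_n(u,w)\|\le\big(\E\|u_1\|^2\,\E\|w_1\|^2\big)^{1/2}\,.
\]
Apply this to both terms on the right-hand side of
\begin{equation}\label{eq:bilinear}
K_n(\xi^{(p)},\eta^{(p)})-K_n(\xi,\eta)
=K_n(\xi^{(p)}-\xi,\eta^{(p)})+K_n(\xi,\eta^{(p)}-\eta)\,.
\end{equation}
By \eqref{eq:L2}, the left-hand side is $o_\P(n^{-1/2})$.

Write $\xi_k^\circ=\xi_k-\E\xi_1$ and $\eta_k^\circ=\eta_k-\E\eta_1$. Then
\[
\sqrt n\,K_n(\xi,\eta)=n^{-1/2}\sum_{k=1}^n\xi_k^\circ\otimes\eta_k^\circ
-\sqrt n\;\overline{\xi^\circ}\otimes\overline{\eta^\circ}\,.
\]
The last term has second moment $O(1/n)$. The vectors
$\xi_k^\circ\otimes\eta_k^\circ$ are iid and centered, with second moment
\[
\E\|\xi_1^\circ\|^2\,\E\|\eta_1^\circ\|^2
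=\E[\|X_1-X_2\|_2^\beta]\,\E[\|Y_1-Y_2\|_2^\beta]\,.
\]
So $\sqrt n\,K_n(\xi^{(p)},\eta^{(p)})$ has a centered Gaussian limit. Expanding
its squared norm in the eigenvectors of its covariance operator, with
eigenvalues $(\lambda_i)$, proves part 1.

\subsection{The denominator}
Let $X$ be degenerate. Then $X_1(\bft)=X_2(\bft)$ a.s.\ for a.e.\ $\bft$ by
Fubini's theorem, and hence for every $\bft$ by stochastic continuity. It
follows that $\Tn(\Xp,\Xp)=0$ a.s.

Now let $X$ be non-degenerate. For any $u,w$, the Cauchy--Schwarz inequality
gives
\[
\|K_n(u,w)\|^2\le\frac1n\sum_{k=1}^n\|u_k\|^2\cdot\frac1n\sum_{k=1}^n\|w_k\|^2\,.
\]
Together with \eqref{eq:L2}, and \eqref{eq:bilinear} with $\xi$ in place of
$\eta$, this shows that $K_n(\xi^{(p)},\xi^{(p)})-K_n(\xi,\xi)\stp0$. By the
strong law,
\[
K_n(\xi,\xi)=\frac1n\sum_{k=1}^n\xi_k^\circ\otimes\xi_k^\circ
-\overline{\xi^\circ}\otimes\overline{\xi^\circ}
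\to\Gamma:=\E[\xi_1^\circ\otimes\xi_1^\circ]\qquad\text{a.s.}
\]
The operator $\Gamma$ has trace $\E\|X_1-X_2\|_2^\beta>0$. Hence
$\Tn(\Xp,\Xp)\stp\tau_X:=\|\Gamma\|^2>0$, which is part 2.\qed

\end{document}
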